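\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=5pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\Ker}{Ker}
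\DeclareMathOperator{\Cok}{Coker}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\stEnd}{\underline{\End}}
\newcommand{\perpA}{{}^{\perp}A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title[The generalized Auslander--Reiten conjecture and Igusa--Todorov algebras]
{The generalized Auslander--Reiten conjecture and Igusa--Todorov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional Igusa--Todorov algebra whose witness presentations can be chosen to be approximations. We prove that a module $M$ with $\Ext_A^i(M,M\oplus A)=0$ for all large $i$ has bounded Betti numbers. It follows that $A$ satisfies the generalized Auslander--Reiten conjecture when the ground field is algebraic over a finite field. These results apply to all algebras of representation dimension at most three, and to all algebras with $J^{2m+1}=0$ and $A/J^m$ representation-finite. In particular, the generalized conjecture holds for all $k$-algebras with radical cube zero if and only if $k$ is algebraic over a finite field. The bound on Betti numbers fails for an algebra with $J^4=0$.
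\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite-dimensional algebra over a field $k$, with Jacobson radical $J$. The \emph{generalized Auslander--Reiten conjecture} (GARC) for $A$ is the statement that, for every finitely generated module $M$ and every $d\geq0$,
\begin{equation}\label{eq:GARC}
\Ext_A^i(M,M\oplus A)=0\ \text{ for every }i>d
\quad\Longrightarrow\quad \pd_AM\leq d.
\end{equation}
The case $d=0$ is the Auslander--Reiten conjecture (ARC) of \cite{AR1975}. We call $M$ \emph{Ext-finite} if it satisfies the left side of \eqref{eq:GARC} for some $d$. We say that $M$ has \emph{bounded Betti numbers} if the terms of its minimal projective resolution have bounded dimension. A field is \emph{locally finite} if it is algebraic over a finite field, or equivalently, if all its nonzero elements are roots of unity.

A counterexample to ARC has recently been announced by OpenAI \cite{OpenAI2026}. In the positive direction, Zhang and Zhou \cite{ZZ2026a} proved ARC for the Igusa--Todorov algebras of Wei \cite{Wei2009}. Their main applications are the algebras of representation dimension at most three and the algebras with $J^{2m+1}=0$ and $A/J^m$ representation-finite. Their proof needs $\Ext_A^1(M,M)=0$, and eventual vanishing cannot replace this hypothesis. Indeed, Schulz \cite{Schulz1986} found nonprojective Ext-finite modules over
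\begin{equation}\label{eq:Schulz}
\Lambda_q=k\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx)
\end{equation}
whenever $q\in k^\times$ has infinite order; see also \cite[Section~4.1]{Erdmann2017} and \cite{ZZ2026b}. This algebra has radical cube zero and representation dimension at most three.

Schulz's example has two special features. The modules have constant Betti numbers, and the field is not locally finite. It is natural to ask whether every failure of GARC in these classes has the same features. Erdmann \cite[Theorem~1.1]{Erdmann2017} settled the case of indecomposable weakly symmetric algebras with $J^3=0\neq J^2$ over an algebraically closed field. Up to Morita equivalence, GARC fails there only for $\Lambda_q$ and for the double Nakayama algebras, with a parameter of infinite order. Her proof uses the symmetry of the matrix of extensions between simple modules and an explicit recursion for syzygies. Commutative local rings with radical cube zero were studied by Huneke, \c{S}ega and Vraciu \cite{HSV2004}. Xia \cite{Xia2026} deduced GARC from the existence of common nonprojective summands of distinct syzygies, and Diveris and Purin \cite{DP2012} showed that GARC is a derived invariant.

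We answer the question for both classes of algebras, with no assumption of self-injectivity, symmetry or commutativity. An \emph{approximating witness} for $A$ is a pair of modules $(V,W)$, with $A\in\add V$, such that for some fixed $n$ every syzygy $\Omega^nY$ has a right $\add V$-approximation with kernel in $\add W$; see Definition~\ref{def:witness}. In this case $V\oplus W$ is an Igusa--Todorov witness. Our first result holds over every field.

\vskip 5pt
\noindent\textbf{Theorem I}.\;{\rm (see Theorem~\ref{thm:bounded})} \emph{Suppose that $A$ has an approximating witness. Then every Ext-finite $A$-module has bounded Betti numbers.}
\vskip 5pt

Over a locally finite field we obtain GARC. In fact, arbitrarily long runs of vanishing self-extensions already force finite projective dimension.

\vskip 5pt
\noindent\textbf{Theorem II}.\;{\rm (see Theorem~\ref{thm:finite-field})} \emph{Suppose that $A$ has an approximating witness and that $k$ is locally finite. Let $\Ext_A^i(M,A)=0$ for every $i>d$. If $\Ext_A^i(M,M)$ vanishes on arbitrarily long intervals of positive integers, then $\pd_AM\leq d$. In particular, $A$ satisfies GARC.}
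\vskip 5pt

The algebras in the applications of \cite{ZZ2026a} all have approximating witnesses. This gives the following answer to the question above.

\vskip 5pt
\noindent\textbf{Theorem III}.\;{\rm (see Propositions~\ref{prop:repdim} and~\ref{prop:radical} and Corollary~\ref{cor:fields})} \emph{The conclusions of Theorems I and II hold in each of the following cases, the second conclusion for $k$ locally finite.}
\begin{enumerate}
\item \emph{$A$ has representation dimension at most three, or more generally $A=eBe$ for an idempotent $e$ of such an algebra $B$.}
\item \emph{$J^{2m+1}=0$ and $A/J^m$ is representation-finite for some $m\geq1$.}
\end{enumerate}
\emph{Moreover, GARC holds for all $k$-algebras with radical cube zero, or for all $k$-algebras of representation dimension at most three, if and only if $k$ is locally finite.}
\vskip 5pt

From \cite{ZZ2026a} we take the idea of comparing the multiplicity vectors of the witness presentations of many syzygies. There the vanishing of $\Ext_A^1(M,M)$ makes these vectors independent, which is a contradiction. Here they can be dependent, and we use the dependence to bound their size. Sufficiently distant syzygies define a wide subcategory of modules over the stable endomorphism algebra of the witness. The key step, Lemma~\ref{lem:generic}, shows that a general deformation of each presentation is orthogonal to any fixed object of this subcategory. Thus orthogonality in one direction becomes generic orthogonality in both directions. Only finitely many types can then occur in the generic decompositions of the presentations, and $\dim\Ext_A^1(M,M)$ bounds the number of relevant summands. The technique of general representations and generic decompositions is due to Kac \cite{Kac1982} and Schofield \cite{Schofield1992}. It was extended to projective presentations by Derksen and Fei \cite{DF2015}.

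Example~\ref{ex:four} shows that Theorem~I cannot be extended from $J^3=0$ to $J^4=0$. Two problems are not settled in this paper. We do not know whether Theorem~I holds for every Igusa--Todorov algebra; see Remark~\ref{rem:IT}. We also do not decide ARC itself for algebras with $J^4=0$.

Section~\ref{sec:preliminaries} collects the facts on syzygies and approximations that we need. Section~\ref{sec:main} contains a bound for projective presentations and the proofs of Theorems~I and II. Theorem~III is proved in Section~\ref{sec:applications}.

All algebras and modules are finite-dimensional over the ground field, and $A$-modules are left modules. The category $\add V$ consists of the direct summands of finite powers of $V$. Syzygies $\Omega^iX$ are formed with projective covers, and $\stHom_A(X,Y)$ denotes morphisms modulo those factoring through a projective module. We put
\[
\perpA=\{X\mid\Ext_A^i(X,A)=0\text{ for every }i>0\}.
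\]
For any set of degrees $i$, the numbers $\dim\Ext_A^i(X,A/J)$ are bounded if and only if the numbers $\dim\Omega^iX$ are bounded. Indeed, $\Ext_A^i(X,A/J)\simeq\Hom_A(\Omega^iX,A/J)$ measures the top of $\Omega^iX$.

\section{Preliminaries}\label{sec:preliminaries}

This section introduces approximating witnesses and records three lemmas about syzygies and presentations.

\begin{defn}\label{def:witness}
Let $V$ and $W$ be modules with $A\in\add V$. A \emph{$(V,W)$-presentation} of a module $X$ is an exact sequence
\[
0\longrightarrow K\xrightarrow{\ f\ }L\xrightarrow{\ p\ }X\longrightarrow0,
\qquad K\in\add W,\quad L\in\add V,
\]
such that $\Hom_A(V,p)$ is surjective. The pair $(V,W)$ is an \emph{approximating $n$-witness} if $\Omega^nY$ has a $(V,W)$-presentation for every module $Y$. It is an \emph{approximating witness} if this holds for some $n\geq0$.
\end{defn}

No lifting property is required for morphisms from $W$. A syzygy-finite algebra has an approximating witness with $W=0$.

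The first lemma is standard dimension shifting. A proof is given in \cite[Lemma~2.2]{ZZ2026a}.

\begin{lem}\label{lem:syzygy}
Let $X\in\perpA$.
\begin{enumerate}
\item For $a\geq0$ and $q\geq1$, we have $\Omega^aX\in\perpA$ and $\Ext_A^q(\Omega^aX,\Omega^aX)\simeq\Ext_A^q(X,X)$.
\item For $a\geq1$ and every module $Y$, we have $\stHom_A(\Omega^aX,Y)\simeq\Ext_A^a(X,Y)$.
\item If $\pd_AX<\infty$, then $X$ is projective.
\end{enumerate}
\end{lem}

In particular, for $X\in\perpA$ and $j>i\geq0$,
\begin{equation}\label{eq:shift}
\stHom_A(\Omega^jX,\Omega^iX)\simeq\Ext_A^{j-i}(X,X),
\qquad
\Ext_A^1(\Omega^jX,\Omega^iX)\simeq\Ext_A^{j-i+1}(X,X).
\end{equation}

Recall that a morphism is \emph{radical} if none of its components between indecomposable direct summands is an isomorphism.

\begin{lem}\label{lem:minimal}
If $X$ has a $(V,W)$-presentation, then every direct summand of $X$ has a $(V,W)$-presentation in which $f$ is radical.
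\end{lem}

\begin{proof}
The map $p$ is a right $\add V$-approximation. It is therefore the direct sum of a minimal one and a map $L'\to0$. Thus the minimal approximation of $X$ is surjective, and its kernel lies in $\add W$. Minimal approximations commute with finite direct sums, so the same is true for each direct summand of $X$. Finally, the inclusion of the kernel of a right minimal morphism is radical.
\end{proof}

\begin{lem}\label{lem:stable}
Let $0\to K\xrightarrow{f}L\xrightarrow{p}Y\to0$ be exact, and let $X$ be a module.
\begin{enumerate}
\item The sequence $\stHom_A(X,K)\to\stHom_A(X,L)\to\stHom_A(X,Y)$ is exact.
\item If $Y\in\perpA$ and $\stHom_A(Y,X)=0=\Ext_A^1(Y,X)$, then $\stHom_A(f,X)$ is bijective.
\item Let $U$ be indecomposable and nonprojective, and let $\iota\colon U\to K$ be a split monomorphism. If $f\iota$ factors through a projective module, then $U$ is a direct summand of $\Omega Y$.
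\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u\colon X\to L$ satisfy $pu=\beta\alpha$, where $\beta$ starts at a projective module. Write $\beta=p\beta'$. Then $u-\beta'\alpha$ factors through $f$.

(2) Surjectivity follows from $\Ext_A^1(Y,X)=0$. Let $u\colon L\to X$ satisfy $uf=\beta\alpha$, where $\alpha$ ends at a projective module. Since $\Ext_A^1(Y,A)=0$, we can write $\alpha=\alpha'f$. Then $u-\beta\alpha'$ factors through $p$, and hence through a projective module.

(3) Let $P\to Y$ be a projective cover. Its pullback along $p$ gives an exact sequence
\[
0\longrightarrow\Omega Y\longrightarrow K\oplus P\longrightarrow L\longrightarrow0
\]
whose last map restricts to $f$ on $K$. By (1), the stable class of $\iota$ factors through $\Omega Y$. Hence so does the stable class of $1_U$. Endomorphisms of $U$ that factor through a projective module lie in the radical of the local ring $\End_A(U)$. Thus an automorphism of $U$ factors through $\Omega Y$.
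\end{proof}

\section{The bound on Betti numbers}\label{sec:main}

We first bound the size of certain projective presentations over an arbitrary algebra. We then apply the bound to the syzygies of an Ext-finite module.

Until the end of the proof of Proposition~\ref{prop:size}, let $\Gamma$ be an algebra over an algebraically closed field, and write $\Hom$ for $\Hom_\Gamma$. A \emph{pair} $(P,Q)$ will mean a pair of projective $\Gamma$-modules. We regard $\Hom(P,Q)$ as an affine space with the Zariski topology. For $g\colon P\to Q$ and a $\Gamma$-module $X$, write $g\perp X$ if
\[
\Hom(g,X)\colon\Hom(Q,X)\longrightarrow\Hom(P,X)
\]
is bijective. For a second map $g'\colon P'\to Q'$ between projective modules, put, as in \cite{DF2015},
\begin{equation}\label{eq:E}
E(g,g')=\frac{\Hom(P,Q')}{g'\Hom(P,P')+\Hom(Q,Q')g}
\simeq\Cok\Hom(g,\Cok g').
\end{equation}
This space is additive in each variable. Its dimension is upper semicontinuous in $(g,g')$.

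Let $\cC$ be a \emph{wide} subcategory of $\Gamma$-modules, that is, a full subcategory closed under kernels, cokernels and extensions. We call a pair $(P,Q)$ \emph{$\cC$-admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\dim\Hom(P,X)=\dim\Hom(Q,X)$ for every $X\in\cC$.
\item The maps $g$ with $\Cok g\in\cC$ form a dense subset of $\Hom(P,Q)$.
\end{enumerate}

\begin{lem}\label{lem:generic}
Let $(P,Q)$ be $\cC$-admissible, and let $X\in\cC$. Then the maps $g$ with $g\perp X$ form a nonempty open subset of $\Hom(P,Q)$.
\end{lem}

\begin{proof}
By (A1), the set is defined by the nonvanishing of a determinant, so it is open. The module $X$ has a finite filtration whose factors are simple objects of the abelian category $\cC$. The relation $g\perp X$ is preserved under extensions in $X$, and $\Hom(P,Q)$ is irreducible. We may therefore assume that $X$ is simple in $\cC$.

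By (A2), there is a map $g$ such that $\Cok g\in\cC$ and $\Hom(g,X)$ has the largest possible rank, say $\rho$. Suppose that $\varphi g=0$ for some nonzero $\varphi\colon Q\to X$. Then $\varphi$ induces a nonzero morphism $\Cok g\to X$ in $\cC$. Its image belongs to $\cC$, so $\varphi$ is surjective.

We claim that $\varphi\delta$ lies in the image of $\Hom(g,X)$ for every $\delta\colon P\to Q$. Let $\psi_1g,\ldots,\psi_\rho g$ be a basis of this image. If the claim fails for $\delta$, then the maps
\[
\psi_1(g+t\delta),\ \ldots,\ \psi_\rho(g+t\delta),\ \varphi\delta
\]
are linearly independent for $t=0$, and hence for some $t\neq0$. Since $\varphi\delta=t^{-1}\varphi(g+t\delta)$, the rank of $\Hom(g+t\delta,X)$ then exceeds $\rho$. This proves the claim.

As $P$ is projective and $\varphi$ is surjective, every map $P\to X$ has the form $\varphi\delta$. Thus $\Hom(g,X)$ is surjective. By (A1) it is injective, contrary to the existence of $\varphi$. Hence no such $\varphi$ exists, and (A1) gives $g\perp X$.
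\end{proof}

\begin{prop}[A bound for admissible presentations]\label{prop:size}
There is a constant $C$, depending only on $\Gamma$ and $\cC$, such that
\[
\dim Q\leq C\cdot\dim E(g,g)
\]
for every $\cC$-admissible pair $(P,Q)$ and every radical map $g\colon P\to Q$.
\end{prop}

\begin{proof}
To a decomposition $(P,Q)=\bigoplus_s(P_s,Q_s)$ of an arbitrary pair into nonzero pairs, attach the morphism
\[
\Psi\colon\Aut P\times\Aut Q\times\prod_s\Hom(P_s,Q_s)\longrightarrow\Hom(P,Q),
\qquad
(\alpha,\beta,(g_s))\longmapsto\beta\Bigl(\bigoplus_sg_s\Bigr)\alpha^{-1}.
\]
Call the decomposition \emph{generic} if $\Psi$ is dominant. In that case the image of $\Psi$ contains a dense open set. Call a nonzero pair \emph{generically indecomposable} if it has no generic decomposition with more than one summand. A pair has only finitely many decompositions up to isomorphism. Hence, for a generically indecomposable pair $(P,Q)$, a dense open subset of $\Hom(P,Q)$ consists of maps that are indecomposable in the category of morphisms. By successive refinement, every pair has a generic decomposition into generically indecomposable pairs.

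Let $\cT$ be the set of isomorphism classes of generically indecomposable pairs that occur in a generic decomposition of some $\cC$-admissible pair. The proof has three steps.

\smallskip
(1) \emph{If $(P_1,Q_1)$ and $(P_2,Q_2)$ belong to $\cT$, then $E(g_1,g_2)=0$ on a dense open subset of $\Hom(P_1,Q_1)\times\Hom(P_2,Q_2)$. The two pairs may be equal.}

By semicontinuity, it suffices to find one such point. For $j=1,2$, choose a generic decomposition of an admissible pair in which $(P_j,Q_j)$ occurs, and let $\Psi_j$ be the attached morphism. By (A2), there is a map $h_2$ in the image of $\Psi_2$ with $\Cok h_2\in\cC$. By Lemma~\ref{lem:generic}, there is a map $h_1$ in the image of $\Psi_1$ with $h_1\perp\Cok h_2$. Then $E(h_1,h_2)=0$ by \eqref{eq:E}. Each $h_j$ has a direct summand $g_j\in\Hom(P_j,Q_j)$, and $E(g_1,g_2)=0$ by additivity.

\smallskip
(2) \emph{The set $\cT$ is finite.}

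This is the uniqueness argument for canonical decompositions; compare \cite[Theorem~4.4]{DF2015}. A pair is determined by its multiplicity vector in $\mathbb Z^{2r}$, where $r$ is the number of indecomposable projective $\Gamma$-modules. Suppose that $\cT$ has more than $2r$ elements. Their vectors are then linearly dependent. Hence some pair $(P,Q)$ has two decompositions into members of $\cT$ with different multiplicities.

Consider either of these decompositions. By (1), we can choose $(g_s)$ so that $E(g_s,g_t)=0$ for all $s\neq t$. Put $h=\bigoplus_sg_s$. The differential of $\Psi$ at $(1,1,(g_s))$ is
\[
(\alpha,\beta,(\delta_s))\longmapsto\beta h-h\alpha+\bigoplus_s\delta_s.
\]
Its cokernel is $\bigoplus_{s\neq t}E(g_s,g_t)=0$. The source and target of $\Psi$ are smooth and irreducible, so $\Psi$ is dominant. It remains dominant on a dense open subset where all the $g_s$ are indecomposable.

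The images of these open subsets for the two decompositions intersect. A map in the intersection has two decompositions into indecomposable morphisms whose underlying pairs occur with different multiplicities. This contradicts the Krull--Schmidt theorem for the category of morphisms.

\smallskip
(3) \emph{The estimate.}

By (2), there is a number $C_0\geq0$ with $\dim Q_s\leq C_0$ for all $(P_s,Q_s)\in\cT$. Let $(P,Q)$ be admissible, let $g\colon P\to Q$ be radical, and put $\varepsilon=\dim E(g,g)$. Take a generic decomposition of $(P,Q)$ into members $(P_s,Q_s)$ of $\cT$. By (A2) and semicontinuity, there is a map $h\simeq\bigoplus_sh_s$, with $h_s\colon P_s\to Q_s$, such that
\[
G=\Cok h\in\cC
\quad\text{and}\quad
\dim E(h,h)\leq\varepsilon.
\]
Condition (A1) and the exact sequence
\[
0\longrightarrow\End G\longrightarrow\Hom(Q,G)\longrightarrow\Hom(P,G)\longrightarrow E(h,h)\longrightarrow0
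\]
give $\dim\End G\leq\varepsilon$. Therefore at most $\varepsilon$ of the maps $h_s$ have a nonzero cokernel.

The remaining $h_s$ are split epimorphisms. The direct sum $Q'$ of their targets is thus a direct summand of both $P$ and $Q$. So the number of indecomposable summands of $Q'$ is at most the dimension of $\Hom(P,Q)/\rad(P,Q)$. Since $g$ is radical, this space is a quotient of $E(g,g)$. We conclude that
\[
\dim Q\leq C_0\varepsilon+\dim Q'\leq(C_0+\dim\Gamma)\,\varepsilon.
\qedhere
\]
\end{proof}

We return to the algebra $A$ over an arbitrary field $k$. The next result needs presentations only along one sequence of syzygies.

\begin{prop}[A bound for a sequence of syzygies]\label{prop:sequence}
Let $M\in\perpA$, and let $1\leq i_1<i_2<\cdots$ be integers such that
\begin{equation}\label{eq:gaps}
\Ext_A^{i_c-i_a}(M,M)=0=\Ext_A^{i_c-i_a+1}(M,M)\qquad(c>a).
\end{equation}
Suppose that, for some fixed pair $(V,W)$, each $\Omega^{i_a}M$ has a $(V,W)$-presentation. Then, for every module $T$, the numbers
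\[
\dim\Ext_A^{i_a+2}(M,T),\qquad a\geq1,
\]
are bounded. If $\Ext_A^1(M,M)=0$, then they vanish for all large $a$.
\end{prop}

\begin{proof}
Extension of the ground field commutes with $\Hom$ and $\Ext$. It commutes with syzygies up to adding projective summands. By Lemma~\ref{lem:minimal}, we may therefore assume that $k$ is algebraically closed and uncountable.

Put $Y_a=\Omega^{i_a}M$ and $e=\dim\Ext_A^1(M,M)$. By Lemma~\ref{lem:syzygy}, \eqref{eq:shift} and \eqref{eq:gaps}, we have $Y_a\in\perpA$, $\dim\Ext_A^1(Y_a,Y_a)=e$, and
\begin{equation}\label{eq:orth}
\stHom_A(Y_c,Y_a)=\Ext_A^1(Y_c,Y_a)=\stHom_A(\Omega Y_c,\Omega Y_a)=0\qquad(c>a).
\end{equation}
By Lemma~\ref{lem:minimal}, choose $(V,W)$-presentations
\begin{equation}\label{eq:pres}
0\longrightarrow K_a\xrightarrow{\ f_a\ }L_a\longrightarrow Y_a\longrightarrow0
\end{equation}
with $f_a$ radical.

Let $v_a$ be the vector listing the multiplicities of the indecomposable summands of $W$ in $K_a$, followed by those of the indecomposable summands of $V$ in $L_a$. The rational spans of the sets $\{v_c\mid c\geq b\}$ decrease with $b$, so they stabilize. After deleting finitely many terms of the sequence, we have
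\begin{equation}\label{eq:span}
v_a\in\operatorname{span}_{\mathbb Q}\{v_c\mid c\geq b\}\qquad\text{for all }a\text{ and }b.
\end{equation}
Remove from $W$ all indecomposable summands that occur in no $K_a$. By \eqref{eq:span}, each remaining indecomposable summand of $W$ occurs in $K_c$ for infinitely many $c$.

Set
\[
\Gamma=\stEnd_A(V\oplus W),\qquad F=\stHom_A(V\oplus W,-).
\]
The functor $F$ takes values in right $\Gamma$-modules. For $U\in\add(V\oplus W)$, the module $FU$ is projective, and $\Hom_\Gamma(FU,FX)\simeq\stHom_A(U,X)$ for every $X$. Define
\[
\cC=\{N\mid Ff_c\perp N\text{ for all sufficiently large }c\}.
\]
The functors $\Hom_\Gamma(FK_c,-)$ and $\Hom_\Gamma(FL_c,-)$ are exact, so $\cC$ is a wide subcategory.

\smallskip
\noindent\textbf{The pairs $(FK_a,FL_a)$ are $\cC$-admissible.}
For $N\in\cC$, the difference
\[
\dim\Hom_\Gamma(FL_a,N)-\dim\Hom_\Gamma(FK_a,N)
\]
is a linear function of $v_a$. It vanishes for large $a$, and hence for all $a$ by \eqref{eq:span}. This proves (A1).

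To prove (A2), fix $a$. Call $f\in\Hom_A(K_a,L_a)$ \emph{good} if it satisfies the following conditions, where $Y(f)=\Cok f$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The maps $f$ and $\Ext_A^1(V,f)$ are injective.
\item For every $c>a$, we have $\stHom_A(Y_c,Y(f))=0=\Ext_A^1(Y_c,Y(f))$.
\end{enumerate}
Condition (i) is open. It says that $0\to K_a\to L_a\to Y(f)\to0$ is a $(V,W)$-presentation. By Lemma~\ref{lem:syzygy}(2), the two groups in (ii) are $\Ext_A^j(M,Y(f))$ for $j=i_c$ and $j=i_c+1$. If $f$ is injective, then
\[
\dim\Ext_A^j(M,Y(f))=\dim\Cok\Ext_A^j(M,f)+\dim\Ker\Ext_A^{j+1}(M,f),
\]
and the right side is upper semicontinuous in $f$. Thus the good maps form a countable intersection of open sets. All these sets contain $f_a$, by \eqref{eq:orth}. Since $k$ is uncountable, the good maps are dense.

Let $f$ be good. Lemma~\ref{lem:stable}(2) gives $Ff_c\perp FY(f)$ for all $c>a$, so $FY(f)\in\cC$. We claim that
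\begin{equation}\label{eq:coker}
\Cok Ff\simeq FY(f).
\end{equation}
By Lemma~\ref{lem:stable}(1), it suffices to show that every map $V\oplus W\to Y(f)$ lifts to $L_a$. For $V$, this is (i). Let $U$ be an indecomposable summand of $W$, and choose $c>a$ such that $U$ is a summand of $K_c$. A map $U\to Y(f)$ extends to $K_c$. It then extends to $L_c$, because $\Ext_A^1(Y_c,Y(f))=0$. Since $L_c\in\add V$, this extension lifts to $L_a$. Restriction to $U$ proves \eqref{eq:coker}.

The linear map $\Hom_A(K_a,L_a)\to\Hom_\Gamma(FK_a,FL_a)$ is surjective, so it sends the good maps to a dense set. This proves (A2).

\smallskip
\noindent\textbf{The modules $L_a$.}
The map $f_a$ is good. By \eqref{eq:E} and \eqref{eq:coker},
\[
E(Ff_a,Ff_a)\simeq\Cok\stHom_A(f_a,Y_a).
\]
This is a quotient of $\Cok\Hom_A(f_a,Y_a)$, which embeds in $\Ext_A^1(Y_a,Y_a)$. Its dimension is therefore at most $e$. The map $Ff_a$ is radical, since $f_a$ is radical and $F$ is full on $\add(V\oplus W)$. Proposition~\ref{prop:size} now gives a constant $C$, independent of $a$, with
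\begin{equation}\label{eq:L}
\dim FL_a\leq Ce.
\end{equation}
We have $FU\neq0$ for each nonprojective summand $U$ of $V$. Hence $L_a$ has at most $Ce$ nonprojective indecomposable summands, counted with multiplicity.

\smallskip
\noindent\textbf{The modules $K_a$.}
Let $U$ be a nonprojective indecomposable summand of $W$, and suppose that its multiplicity $m$ in $K_a$ exceeds $Ce$. By \eqref{eq:L}, we have $m>\dim\stHom_A(U,L_a)$. So some nonzero $k$-linear combination $\iota$ of the $m$ inclusions $U\to K_a$ is such that $f_a\iota$ factors through a projective module. The map $\iota$ is a split monomorphism. By Lemma~\ref{lem:stable}(3), $U$ is a direct summand of $\Omega Y_a$. The last vanishing in \eqref{eq:orth} allows this for at most one $a$. Thus, for large $a$, every nonprojective indecomposable module has multiplicity at most $Ce$ in $K_a$.

\smallskip
Finally, \eqref{eq:pres} gives an exact sequence
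\[
\Ext_A^1(K_a,T)\longrightarrow\Ext_A^{i_a+2}(M,T)\longrightarrow\Ext_A^2(L_a,T).
\]
Projective summands do not contribute to the outer terms. For large $a$ we obtain
\[
\dim\Ext_A^{i_a+2}(M,T)\leq Ce\bigl(\dim\Ext_A^1(W,T)+\dim\Ext_A^2(V,T)\bigr).
\]
Both assertions follow.
\end{proof}

To apply the proposition, we pass to a syzygy. Suppose that $\Ext_A^i(M,A)=0$ for all $i>d$. Then $X=\Omega^dM$ belongs to $\perpA$, and dimension shifting in the two variables gives
\begin{equation}\label{eq:reduce}
\Ext_A^q(X,X)\simeq\Ext_A^{q+d}(M,\Omega^dM)\simeq\Ext_A^q(M,M)\qquad(q>d).
\end{equation}

\begin{thm}[Bounded Betti numbers]\label{thm:bounded}
Suppose that $A$ has an approximating witness. If $\Ext_A^i(M,M\oplus A)=0$ for all large $i$, then $M$ has bounded Betti numbers.
\end{thm}

\begin{proof}
Let $(V,W)$ be an approximating $n$-witness, and let the vanishing hold for $i>d$. Put $X=\Omega^dM$. If the Betti numbers are unbounded, we can choose integers $n<i_1<i_2<\cdots$ such that $i_{a+1}-i_a>d$ and $\dim\Ext_A^{i_a+2}(X,A/J)$ tends to infinity. Each $\Omega^{i_a}X$ is an $n$th syzygy, so it has a $(V,W)$-presentation. Condition \eqref{eq:gaps} holds for $X$ by \eqref{eq:reduce}. This contradicts Proposition~\ref{prop:sequence}.
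\end{proof}

The passage from bounded dimension to periodicity in the next proof is an argument of Alperin \cite{Alperin1977}.

\begin{thm}[Locally finite fields]\label{thm:finite-field}
Suppose that $A$ has an approximating witness and that $k$ is locally finite. Let $\Ext_A^i(M,A)=0$ for every $i>d$. If $\Ext_A^i(M,M)$ vanishes on arbitrarily long intervals of positive integers, then $\pd_AM\leq d$. In particular, $A$ satisfies GARC.
\end{thm}

\begin{proof}
Let $(V,W)$ be an approximating $n$-witness, and put $X=\Omega^dM$. By \eqref{eq:reduce}, the groups $\Ext_A^q(X,X)$ also vanish on arbitrarily long intervals. Set $i_1=n+1$. Given $i_1<\cdots<i_b$, choose $z\geq1$ such that
\[
\Ext_A^q(X,X)=0\qquad(z\leq q\leq z+i_b-i_1+1),
\]
and set $i_{b+1}=i_b+z$. The resulting sequence satisfies \eqref{eq:gaps} for $X$. By Proposition~\ref{prop:sequence} with $T=A/J$, the modules $\Omega^{i_a+2}X$ have bounded dimension.

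There are a finite subfield $k_0$ of $k$, a $k_0$-algebra $A_0$ and an $A_0$-module $X_0$ with $A\simeq k\otimes_{k_0}A_0$ and $X\simeq k\otimes_{k_0}X_0$. Since $k_0$ is perfect, extension of scalars preserves the radical and hence projective covers. Therefore $\Omega^iX\simeq k\otimes_{k_0}\Omega^iX_0$ for every $i$. The finite ring $A_0$ has only finitely many modules of each dimension, up to isomorphism. So $\Omega^{i_c+2}X\simeq\Omega^{i_a+2}X$ for some $c>a$. By \eqref{eq:shift},
\[
\stEnd_A(\Omega^{i_a+2}X)\simeq\Ext_A^{i_c-i_a}(X,X)=0.
\]
Thus $\pd_AX<\infty$. By Lemma~\ref{lem:syzygy}(3), $X$ is projective, which means that $\pd_AM\leq d$.
\end{proof}

\begin{cor}\label{cor:selfinjective}
Let $A$ be a self-injective algebra over a locally finite field, with an approximating witness. For every nonprojective module $M$ there is an integer $N$ such that $\Ext_A^i(M,M)\neq0$ for at least one $i$ among any $N$ consecutive positive integers.
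\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:finite-field} with $d=0$.
\end{proof}

\begin{rem}\label{rem:IT}
The last assertion of Proposition~\ref{prop:sequence} gives a second proof of ARC for algebras with an approximating witness, over any field. That statement is a special case of \cite[Theorem~3.2]{ZZ2026a}. The approximation property is needed for \eqref{eq:coker}. For a general Igusa--Todorov witness, $\Cok Ff$ is only a submodule of $FY(f)$, and we cannot verify (A2). We do not know whether every Igusa--Todorov algebra has an approximating witness.
\end{rem}

\section{Applications}\label{sec:applications}

We now construct approximating witnesses for the algebras in Theorem~III.

\subsection{Representation dimension at most three}

By Auslander's definition \cite{Auslander1971}, $\repdim B\leq3$ means that $\gldim\End_B(G)\leq3$ for some $B$-module $G$ whose additive closure contains all projective and all injective modules.

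\begin{prop}\label{prop:repdim}
Let $\repdim B\leq3$, and let $A=eBe$ for an idempotent $e\in B$. Then $A$ has an approximating $0$-witness.
\end{prop}

\begin{proof}
Choose $G$ as above. Every $B$-module $N$ has an exact sequence
\begin{equation}\label{eq:Auslander}
0\longrightarrow G_1\longrightarrow G_0\longrightarrow N\longrightarrow0,
\qquad G_0,G_1\in\add G,
\end{equation}
that remains exact under $\Hom_B(G,-)$; see \cite{Auslander1971} or \cite[Lemma~2.1]{EHIS2004}. Indeed, an injective copresentation of $N$ shows that $\Hom_B(G,N)$ is the kernel of a map between projective $\End_B(G)$-modules. It therefore has projective dimension at most one.

Given an $A$-module $X$, take $N=\Hom_A(eB,X)$. Then $eN\simeq X$, and multiplication of \eqref{eq:Auslander} by $e$ gives an exact sequence
\[
0\longrightarrow eG_1\longrightarrow eG_0\longrightarrow X\longrightarrow0.
\]
By adjunction, every map $eG\to X$ is the restriction of a map $G\to N$. The latter lifts to $G_0$, so the former lifts to $eG_0$. Moreover, $A=e(Be)\in\add eG$. Hence $(eG,eG)$ is an approximating $0$-witness.
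\end{proof}

\subsection{Conditions on radical powers}

The witness below is the one in \cite[Proposition~4.2]{ZZ2026a}. To obtain approximations, we filter a syzygy by the annihilator of $J^m$ instead of by its $m$th radical.

\begin{prop}\label{prop:radical}
Suppose that $J^{2m+1}=0$ and that $A/J^m$ is representation-finite. Let $V_0$ be the direct sum of the indecomposable $A/J^m$-modules, one from each isomorphism class. Then $(A\oplus V_0,\,\Omega_AV_0)$ is an approximating $1$-witness.
\end{prop}

\begin{proof}
Let $X=\Omega Y$. Since $X$ lies in the radical of a projective module, $J^{2m}X=0$. Put
\[
X'=\{x\in X\mid J^mx=0\}.
\]
Then $J^mX\subseteq X'$, so both $X'$ and $X/X'$ belong to $\add V_0$. Lift a projective cover $P\to X/X'$ to $X$. Together with the inclusion of $X'$, this gives an exact sequence
\[
0\longrightarrow\Omega_A(X/X')\longrightarrow X'\oplus P\longrightarrow X\longrightarrow0.
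\]
Its left term belongs to $\add\Omega_AV_0$. Every map $V_0\to X$ has image in $X'$, and every map $A\to X$ lifts by projectivity. The sequence is therefore a presentation of the required kind.
\end{proof}

\begin{cor}\label{cor:cube}
If $J^3=0$, then every Ext-finite $A$-module has bounded Betti numbers.
\end{cor}

\begin{proof}
Proposition~\ref{prop:radical} applies with $m=1$. Now use Theorem~\ref{thm:bounded}.
\end{proof}

\begin{cor}\label{cor:fields}
The following conditions on a field $k$ are equivalent.
\begin{enumerate}
\item The field $k$ is locally finite.
\item Every $k$-algebra with radical cube zero satisfies GARC.
\item Every $k$-algebra of representation dimension at most three satisfies GARC.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (1) implies (2) and (3) by Theorem~\ref{thm:finite-field} and Propositions~\ref{prop:repdim} and~\ref{prop:radical}. If (1) fails, then $k^\times$ contains an element $q$ of infinite order. The algebra $\Lambda_q$ of \eqref{eq:Schulz} is self-injective, and it has a nonprojective module $M$ with $\Ext^i(M,M)=0$ for all $i\geq2$; see \cite{Schulz1986} and \cite[Section~4.1]{Erdmann2017}. It has Loewy length three. The representation dimension of a self-injective algebra is at most its Loewy length \cite{Auslander1971}. Hence both (2) and (3) fail.
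\end{proof}

This completes the proof of Theorem~III. Our last example shows that the exponent in Corollary~\ref{cor:cube} is optimal.

\begin{exm}\label{ex:four}
Let $q\in k^\times$ have infinite order. Let $R$ be the exterior algebra on two generators, and let $\sigma$ be the automorphism that multiplies both generators by $q$. Put
\[
N=R\oplus R_\sigma,\qquad A=\begin{pmatrix}R&0\\ N&R\end{pmatrix},
\]
where $R_\sigma$ is the regular bimodule with its right action twisted by $\sigma$. Grade $R$ in degrees $0,1,2$ and $N$ in degrees $1,2,3$. This grading shows that $J^4=0$.

An $A$-module is a triple $Z=(X,Y,\,N\otimes_RX\to Y)$, where $X$ and $Y$ are $R$-modules. It has the standard presentation
\[
0\longrightarrow(0,N\otimes_RX)\longrightarrow(X,N\otimes_RX)\oplus(0,Y)\longrightarrow Z\longrightarrow0.
\]
Since $N$ is free on each side, a second module $Z'$ with components $X'$ and $Y'$ gives a long exact sequence
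\[
\cdots\to\Ext_A^i(Z,Z')\to\Ext_R^i(X,X')\oplus\Ext_R^i(Y,Y')
\xrightarrow{\ \partial_i\ }\Ext_R^i(N\otimes_RX,Y')\to\cdots.
\]
Let $M=(k,k,(1,1))$, where we identify $N\otimes_Rk$ with $k^2$. We take $Z=M$ and make three choices of $Z'$.
\begin{enumerate}
\item For $Z'=A$, the modules $X'$ and $Y'$ are free over the self-injective algebra $R$. Hence $\Ext_A^i(M,A)=0$ for $i\geq2$.
\item For $Z'=M$, note that $k$ has a linear resolution over $R$. Twisting by $\sigma$ therefore acts on $\Ext_R^i(k,k)$ as $q^{\pm i}$, with the sign depending only on conventions. Thus $\partial_i(u,v)=(u-v,\ q^{\pm i}u-v)$, which is bijective for $i\geq1$. Hence $\Ext_A^i(M,M)=0$ for $i\geq2$.
\item For the simple module $Z'=(k,0)$, we get $\Ext_A^i(M,Z')\simeq\Ext_R^i(k,k)$. This space has dimension $i+1$.
\end{enumerate}
So $M$ is an Ext-finite module with unbounded Betti numbers over an algebra with $J^4=0$.
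\end{exm}

\end{document}
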